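# The Abel–Radon extension theorem for locally residual currents: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Fabre's paper *Sur la transformation d'Abel–Radon des courants localement résiduels* asserts that a locally residual current extends whenever its Abel–Radon transform extends meromorphically. We show that this is false as stated, even when the transform is rational. We then give a short proof of the sharp corrected theorem. The current always has an analytic continuation off the poles of the transform, and it extends exactly when that continuation is single-valued. The continuation is given by one line integral. The other assertions of Fabre's theorem, and his theorem on vanishing transforms, are proved by the same method.

## 1. Introduction

Let $N=n+1\ge2$ and let $G$ be the Grassmannian of lines $L_t\subset\mathbb P^N$. Let $p_1,p_2$ be the projections of $\{(t,z):z\in L_t\}$ to $G$ and $\mathbb P^N$. For $V\subset G$ open, put
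$$|V|=\bigcup_{t\in V}L_t,\qquad V_z=\{t\in V:z\in L_t\}.$$
The *Abel–Radon transform* of a current $\alpha$ on $|V|$ is the current $\mathcal R\alpha=p_{1*}p_2^*\alpha$ on $V$. A current of bidegree $(q+1,1)$ is *locally residual* (l.r.) if it is locally of the form $[1/g]\,\bar\partial[1/f]\wedge\omega$, with $f,g,\omega$ holomorphic and $f,g$ coprime. Brackets denote principal values.

### Previous results

Consider first the reduced currents $\omega\wedge[Y]$. Griffiths [7], following Lie and Darboux, proved that they are algebraic when the transform vanishes. Henkin and Passare [8] treated rational transforms and the extension problem. Weimann [10] reproved and strengthened the rational case for hypersurfaces.

For a general l.r. current $\alpha$ of bidegree $(N,1)$ on $|D|$, and domains $D\subset\tilde D\subset G$, Fabre's main theorem ([3, Théorème 3]; see also [4, 5]) has two parts. The first says that $\mathcal R\alpha$ is meromorphic, and is holomorphic if and only if $\bar\partial\alpha=0$. The second is:

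> **(E)** If $\mathcal R\alpha$ extends meromorphically to $\tilde D$, then $\alpha$ extends to an l.r. current on $|\tilde D|$.

In [3], $D$ and $\tilde D$ consist of all the lines contained in $|D|$ and $|\tilde D|$.

### Assertion (E) is false

**Example 1.** In $\mathbb P^2$, let $D$ be the set of lines $x=ay+b$ with $|b-1|<1$. Then $|D|$ is obtained from $\mathbb P^2$ by removing all of the line $\{y=0\}$ except the disc $|x-1|<1$, and $D$ consists of all the lines in $|D|$. The current
$$\alpha=\log x\;\bar\partial[1/y^3]\wedge dy\wedge dx$$
is l.r. and $\bar\partial$-closed on $|D|$. Its transform is
$$\mathcal R\alpha=\pm2\pi i\operatorname*{Res}_{y=0}\frac{\log(b+ay)}{y^3}(db+y\,da)=\pm2\pi i\Big(\frac ab\,da-\frac{a^2}{2b^2}\,db\Big),$$
which is rational. Suppose that $\alpha$ had an l.r. extension to $\mathbb P^2$. The coefficient of $y^{-3}$ in its principal part along $\{y=0\}$ would be a meromorphic function of $x\in\mathbb C$ equal to $\log x$ near $1$. This is impossible.

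Taking $\tilde D=\{b\ne0\}$ refutes (E) for holomorphic extensions too. The current $\log x_1\,\bar\partial[1/y^{N+1}]\wedge dy\wedge dx$ works in the same way in every dimension.

The gap in [3] is in the use of Zorn's lemma, which assumes that local extensions agree on overlaps. So (E) cannot be proved as stated. We keep its hypotheses and determine exactly when its conclusion holds.

### The corrected theorem

A *continuation* of $\alpha$ along a path in $G$ starting in $D$ is defined as for functions. It is a chain of l.r. currents on sets $|V_0|,\dots,|V_m|$, beginning with $\alpha$, where the domains $V_j$ cover successive arcs of the path. Consecutive currents must agree near the line at which their arcs meet. Continuation along a given path is unique (§2). It is *single-valued* if the germ obtained at a point $z\in\mathbb P^N$ is the same for all paths ending at lines through $z$.

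**Theorem.** *Let $D\subset\tilde D$ be domains in $G$. Let $\alpha$ be an l.r. current on $|D|$ of bidegree $(q+1,1)$, where $1\le q\le n$.*

**(a)** *$\mathcal R\alpha$ is a meromorphic $q$-form. It is holomorphic if and only if $\bar\partial\alpha=0$.*

**(b)** *Suppose that $\mathcal R\alpha$ extends to a meromorphic form $\rho$ on $\tilde D$, with polar set $H$. Then $\alpha$ can be continued along every path in $\tilde D\setminus H$ that starts in $D$.*

**(c)** *In that case, $\alpha$ extends to an l.r. current on all of $|\tilde D|$ if and only if this continuation is single-valued. The extension is unique, and its transform is $\rho$.*

**(d)** *If $\mathcal R\alpha=0$, then $\alpha=\bar\partial[\psi]$ for a rational form $\psi$ on $\mathbb P^N$.*

Fabre's main theorem concerns $q=n$. Part (d) is his Théorème 2. The following corollary makes the condition in (c) explicit.

**Corollary.** *In (b), continuation around a loop $\gamma$ changes $\alpha$ into $\alpha+\bar\partial[\psi_\gamma]$, where $\gamma\mapsto\psi_\gamma$ is a homomorphism from $\pi_1(\tilde D\setminus H)$ to the additive group of rational forms.*

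*Suppose that all the sets $\tilde D_z$ are connected. Then $\alpha$ extends to $|\tilde D|$ if and only if this homomorphism vanishes. It vanishes in each of the following cases.*

1. *$\tilde D$ is simply connected and every irreducible component of $H$ meets $D$.*
2. *No algebraic hypersurface $Z\subset\mathbb P^N$ satisfies $Z\cap|D|\subset\operatorname{supp}\alpha$.*

Case 1 includes holomorphic extension to a convex domain in a standard chart of $G$. It also applies when $\tilde D=G$ and $D$ contains a compact curve, since such a curve meets every hypersurface of $G$. This is the case needed for Fabre's application [3, Théorème 4].

### What is new, and what is simpler

To my knowledge, the counterexamples, the corrected statement and the Corollary are new.

The arguments in [3, 5] extend an infinite sequence of traces by repeated integration, and then rebuild the current from a nondegenerate system of Hankel type. The paper [3] also uses Björk's characterization of residue currents and the Remmert–Stein theorem. For (d), it relies on the Gindikin–Henkin theorem [6], while [5] reaches the lower degrees through a variant of the Harvey–Lawson theorem.

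We use none of these. We encode the current by one function $\Phi$, rational on each line, and extend $\Phi$ by the single formula (4).

Several ingredients are known. The function $\Phi$ is Fabre's generating series of traces. Equation (1) packages the "shock wave" relations used in [3, 8, 10]. Lemma 2 is a form of Kronecker's rationality criterion. Integration along the fibres of $p_2$ is familiar from the Radon–Penrose transform.

## 2. Conventions

We use Weierstrass preparation and division, and the rationality of meromorphic functions on $\mathbb P^N$. We also use Levi's theorem that meromorphic functions extend across analytic sets of codimension at least $2$.

From residue theory we need only the following basic properties of $T=[1/g]\bar\partial[1/f]\wedge\omega$ (see [1, 2, 9]).

- $T$ is supported in $\{f=0\}$ and equals $\bar\partial[\omega/fg]$ where $g\neq0$. A meromorphic form $\psi$ is holomorphic if and only if $\bar\partial[\psi]=0$.
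- *Standard extension.* If $h$ is holomorphic and prime to $f$, then $\chi(|h|/\varepsilon)T\to T$ as $\varepsilon\to0$. Here $\chi$ is a smooth cutoff, equal to $0$ near $0$ and to $1$ near $\infty$.

Thus $T$ is simply a principal part. It depends only on $Y=\{f=0\}$ and on $\psi=\omega/fg$ modulo forms with *no pole along $Y$*, that is, forms holomorphic at the generic points of $Y$. We write $T=\operatorname{res}_Y\psi$. Its support is the union of the components of $Y$ along which $\psi$ has a pole. By Fubini's theorem, $\operatorname{res}$ commutes with pull-back by a submersion.

One can enlarge $Y$ by $\{f_1=0\}$, with $f_1$ prime to $f$, by multiplying $\psi$ by $f_1^k/(f^k+f_1^k)$ for large $k$. Hence l.r. currents form a vector space.

**Identity principle.** Let $V$ be a domain and $Y\neq\emptyset$ a hypersurface of $|V|$. The intersection number $Y\cdot L_t$ is independent of $t\in V$. It is positive, because some line of $V$ meets $Y$ without lying in it. So $Y$ meets every $L_t$. Therefore *an l.r. current on $|V|$ is determined by its germ along one line of $V$*. As for functions, continuation is then unique and obeys the monodromy theorem.

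**Coordinates.** Take affine coordinates $(x,y)\in\mathbb C^n\times\mathbb C$. We call them *generic* for a current if no component of its support lies in the hyperplane at infinity. The lines $x=ay+b$ form a chart $\mathbb C^{2n}$ of $G$, with coordinates $t=(a,b)$. Over a domain $V$ of this chart, the incidence variety is $V\times\mathbb P^1$ and $p_2(t,y)=(ay+b,y)$. For finite $y$, the tangent spaces of the fibres of $p_2$ are spanned by
$$X_i=\partial_{a_i}-y\,\partial_{b_i}\qquad(1\le i\le n).$$
A hypersurface is *vertical* if it is locally given by an equation $h(t)=0$. We use two observations.

**(O1)** If $\Phi$ has a pole along an irreducible hypersurface and $X\Phi$ does not, then the holomorphic vector field $X$ is tangent to that hypersurface. Indeed, a transverse derivative raises the order of a pole.

**(O2)** The $X_i$ are not all tangent to a vertical hypersurface. Indeed, where $dh\ne0$, some $X_ih=\partial_{a_i}h-y\,\partial_{b_i}h$ is a nonzero polynomial in $y$.

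In §3 and §4 we take $q=n$ and put
$$\Omega=p_2^*(dy\wedge dx)=dy\wedge\bigwedge_i(db_i+y\,da_i).$$

## 3. The potential of a current

Let $K(V)$ be the field of meromorphic functions on a domain $V\subset\mathbb C^{2n}$. A *potential* on $V$, with *source* $u\in K(V)$, is a rational function $\Phi\in K(V)(y)$ such that
$$\Phi=\frac uy+O(y^{-2})\ \text{ at }y=\infty,\qquad X_i\Phi=-\partial_{b_i}u\quad(1\le i\le n).\tag{1}$$
The *coefficients* of $\Phi$ are those of its expression in lowest terms with monic denominator. They are compatible with restriction. So potentials glue, and Levi's theorem applies to them.

Let $W$ be the union of the non-vertical polar components of $\Phi$. We say that $\Phi$ *represents* $\alpha$ if
$$p_2^*\alpha=\operatorname{res}_W(\Phi\,\Omega)\quad\text{on }V\times\mathbb P^1.\tag{2}$$
On each line, $\Phi$ is then the sum of the principal parts of $\alpha$.

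**Lemma 1.** (i) *In generic coordinates, an l.r. current on $|V|$ is represented by a unique potential.*

(ii) *If $V$ is convex, every potential on $V$ represents a unique l.r. current on $|V|$.*

*Proof.* (i) An element of $K(V)(y)$ with only vertical poles in $V\times\mathbb P^1$ is independent of $y$. This gives uniqueness.

Put $W=p_2^{-1}(\operatorname{supp}\alpha)$. By (O2), $W$ has no vertical component. So the $t$ with $\{t\}\times\mathbb P^1\subset W$ form an analytic set of codimension at least $2$. By uniqueness and Levi's theorem, it suffices to construct $\Phi$ near a point $t_0$ over which $W$ is finite.

Near each $(t_0,y_0)\in W$ we have $p_2^*\alpha=\operatorname{res}_W(F\Omega)$, where $F$ is the pull-back of a meromorphic function. Write $F=e/fg$, where $f$ is a Weierstrass polynomial in $y-y_0$ (in $1/y$ if $y_0=\infty$) with zero set $W$, and $g$ is prime to $f$.

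By Weierstrass division, $\mathcal O/(f)$ is the free $\mathcal O_{t_0}$-module of polynomials of degree less than $\deg f$. Multiplication by $g$ is injective on it, hence invertible once meromorphic coefficients are allowed. So $e\equiv gS \pmod f$ for such a polynomial $S$ with meromorphic coefficients. Then $F-S/f$ has no pole along $W$.

Let $\Phi$ be the sum of the finitely many fractions $S/f$, minus the value of that sum at $y=\infty$. Then (2) holds. Since $X_iF=0$, the function $X_i\Phi$ has no pole along $W$. At infinity it equals $-\partial_{b_i}u+O(1/y)$. It therefore has only vertical poles, and (1) follows.

(ii) Take local coordinates $(z,s)$ on $V\times\mathbb P^1$ with $p_2(z,s)=z$. By (1), the derivatives $\partial_{s_j}\Phi$ have no pole along $W$. By (O1), $W$ is locally $p_2^{-1}(Y)$ for a hypersurface $Y$. Near a smooth point write $Y=\{z_1=0\}$. The coefficients of the negative powers of $z_1$ in $\Phi$ are killed by all $\partial_{s_j}$. So, for generic $s_0$, the difference $\Phi(z,s)-\Phi(z,s_0)$ has no pole along $W$.

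Thus $\operatorname{res}_W(\Phi\Omega)$ is locally the pull-back of the l.r. current $\operatorname{res}_Y(\Phi(z,s_0)\,dy\wedge dx)$. Pull-back is injective and the fibres $V_z$ are convex, hence connected. So these local currents define a unique current on $|V|$. ∎

**Proof of (a).** We work locally on $D$, in generic coordinates. Let $\Phi=\sum_{k\ge0}u_ky^{-k-1}$ represent $\alpha$, and let $h(t)$ be a common denominator of the coefficients of $\Phi$. Over $\{h\ne0\}$, the set $W$ avoids $y=\infty$, and $p_2^*\alpha=\bar\partial[\Phi\Omega]$ for finite $y$. Stokes' theorem on the fibres gives, for large $r$,
$$\mathcal R\alpha=\pm\oint_{|y|=r}\Phi\,dy\wedge\bigwedge_i(db_i+y\,da_i).\tag{3}$$
The right side is a meromorphic form with coefficients $\pm2\pi i\,u_0,\dots,\pm2\pi i\,u_n$. Since $W$ has no vertical component, standard extension shows that $\mathcal R\alpha$ is the principal value of this form across $\{h=0\}$. In particular, *the source $u=u_0$ is a constant multiple of a coefficient of $\mathcal R\alpha$*.

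If $\bar\partial\alpha=0$, then $\mathcal R\alpha$ is holomorphic, because $\mathcal R$ commutes with $\bar\partial$. Conversely, if $\mathcal R\alpha$ is holomorphic, so is $u$. By (1), (O1) and (O2), $\Phi$ has no vertical pole. Hence $p_2^*\alpha=\bar\partial[\Phi\Omega]$ for all finite $y$, and $\bar\partial\alpha=0$ off the hyperplane at infinity. That hyperplane can be moved, so $\bar\partial\alpha=0$ everywhere. ∎

## 4. Extending the potential

It is enough to extend a potential near a single value of $y$.

**Lemma 2.** *Let $V_0\subset V$ be domains, $\Phi$ a potential on $V_0$, and $y_0\in\mathbb C$. Suppose that a function meromorphic near $V\times\{y_0\}$ agrees with $\Phi$ near $V_0\times\{y_0\}$. Then $\Phi$ extends to a potential on $V$.*

*Proof.* The function has a Laurent expansion $\varphi\in K(V)((y-y_0))$. Write $\Phi=S/T$ with polynomials of degree at most $d$. The identity $T\varphi=S$ is a homogeneous linear system over $K(V)$ in the $2d+2$ coefficients of $S$ and $T$. It has a nonzero solution in the extension field $K(V_0)$, hence one in $K(V)$. So $\varphi\in K(V)(y)$, and (1) persists by the identity theorem. ∎

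Put $c=a+b$, so that $L_t$ joins $(b,0)$ to $(c,1)$. A *box* is a set
$$B(P,Q)=\{t: b\in P,\ c\in Q\},$$
where $P,Q\subset\mathbb C^n$ are convex and open. The next lemma is the main step.

**Lemma 3.** *Let $\Phi$ be a potential on a subdomain of a box $B=B(P,Q)$. If its source $u$ extends holomorphically to $B$, then $\Phi$ extends to a potential on $B$.*

*Proof.* The form $\eta=\sum_i(\partial_{b_i}u)\,da_i$ is holomorphic on $B$. Equation (1) says that $d\Phi=-\eta$ along the fibres of $p_2$.

We may assume that $\Phi$ is given on a smaller box $B(P_0,Q_0)$. Choose $c_0\in Q_0$ so that the coefficients of $\Phi$ are holomorphic at some point of $\{c=c_0\}$.

Given $t\in B(P_0,Q)$ and small $y$, turn the line $L_t$ about its point $z=(ay+b,y)$ until it passes through $(c_0,1)$. The new line $t'$ has
$$c'=c_0,\qquad b'=b+\frac{y}{1-y}(c-c_0).$$
On a neighbourhood of $B(P_0,Q)\times\{0\}$ we have $b'\in P_0$, so
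$$\Phi(t',y)-\int_{[t',t]}\eta\tag{4}$$
is a meromorphic function of $(t,y)$ there. The segment $[t',t]$ lies in the fibre $B_z$. Hence (4) equals $\Phi(t,y)$ when $t\in B(P_0,Q_0)$. By Lemma 2, $\Phi$ extends to $B(P_0,Q)$.

Now repeat the argument with $b$ and $c$ exchanged and $y$ near $1$. This extends $\Phi$ to $B(P,Q)$. ∎

**Lemma 4.** *Let $H$ be a hypersurface in a domain $V$, and let $\Phi$ be a potential on $V\setminus H$. Suppose that its source is holomorphic on $V\setminus H$ and meromorphic on $V$. Then $\Phi$ extends to a potential on $V$.*

*Proof.* By Levi's theorem, it suffices to work near a point $t_0$ at which $H=\{h=0\}$ and $dh\ne0$. By (O2), some $X_ih$ is nonzero at some point $(t_0,y_0)$. Complete $h$ to local coordinates $(w,h)$ there, with $X_iw=0$. By (1),
$$\frac{\partial\Phi}{\partial h}=-\frac{\partial_{b_i}u}{X_ih}=\sum_{k\ge-m}\lambda_k(w)h^k .$$
Since $\Phi$ is single-valued around $h=0$, we have $\lambda_{-1}=0$. Therefore
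$$\Phi-\sum_{k\neq-1}\frac{\lambda_k(w)}{k+1}h^{k+1}$$
is a meromorphic function of $w$ alone. So $\Phi$ is meromorphic near $(t_0,y_0)$, and Lemma 2 applies. ∎

**Proof of (b).** Cut the path into finitely many arcs, each contained in a box $B\Subset\tilde D\setminus H$ for suitable coordinates. Suppose that we have reached the start of an arc with a germ $\beta$ satisfying $\mathcal R\beta=\rho$. After moving the coordinates and the box slightly, we may assume that the coordinates are generic for $\beta$.

By Lemma 1(i), $\beta$ has a potential. By (3), its source extends holomorphically to $B$. Lemmas 3 and 1(ii) then extend $\beta$ to $|B|$. The extension has transform $\rho$, by (a) and the identity theorem, and we pass to the next arc. ∎

**Proof of (c).** An extension to $|\tilde D|$ provides a single-valued continuation. It is unique by the identity principle, and it has transform $\rho$ by (a).

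Conversely, a single-valued continuation is an l.r. current $\beta$ on $|\tilde D\setminus H|$ with transform $\rho$. Cover $\tilde D$ by boxes $B\subset\tilde D$, in coordinates generic for $\beta$. Apply Lemma 1(i) on $B\setminus H$, then Lemma 4, then Lemma 1(ii). This gives an l.r. current $\beta_B$ on $|B|$ that equals $\beta$ on $|B\setminus H|$.

By (O2), the open set $|B\setminus H|$ meets every local hypersurface of $|B|$ in a dense subset. So $\beta_B-\beta_{B'}$ vanishes near a dense subset of its own support, and is therefore zero. The $\beta_B$ thus glue to a current on $|\tilde D|$, which extends $\alpha$ by the identity principle. ∎

This completes the proof of the corrected form of Fabre's main theorem.

## 5. Lower degrees and vanishing transforms

Now let $1\le q\le n$, and apply Lemmas 1–4 to each coefficient of $\alpha$. The potential becomes $\Phi'+dy\wedge\Phi''$, where $\Phi'$ and $\Phi''$ are forms in $dx$ of degrees $q+1$ and $q$ whose coefficients are potentials. The role of $\Phi\Omega$ is played by the form obtained by substituting $dx=a\,dy+db+y\,da$:
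$$\Psi=\Phi'(db+y\,da)+dy\wedge\Theta(db+y\,da),\qquad \Theta=\Phi''+\iota_a\Phi'=\sum_{k\ge0}\theta_ky^{-k-1}.$$
Here $\iota$ denotes contraction. As in (3), the coefficients of $\mathcal R\alpha$ are $\pm2\pi i$ times those of $\theta_0,\dots,\theta_q$.

Let $e_i$ be the standard basis of $\mathbb C^n$. By (1), $X_i\Theta-\iota_{e_i}\Phi'$ is independent of $y$. Hence
$$\iota_{e_i}\Phi'=\sum_{k\ge0}(\partial_{a_i}\theta_k-\partial_{b_i}\theta_{k+1})\,y^{-k-1}.\tag{5}$$
So the sources of $\Phi'$ and of $\Phi''=\Theta-\iota_a\Phi'$ are obtained from $\theta_0,\theta_1$ by linear differential operators with polynomial coefficients. Since $q\ge1$, they extend holomorphically or meromorphically wherever $\mathcal R\alpha$ does. This is the only property of the source used above, so the proofs of (a)–(c) apply unchanged.

**Proof of (d).** If $\mathcal R\alpha=0$, all the sources vanish. Lemma 3, with $P=Q=\mathbb C^n$, extends the potentials to the whole chart. By (1), they are constant on the fibres of $p_2$, which are connected. Thus $\Psi=p_2^*\psi$ for a meromorphic form $\psi$ on $|\mathbb C^{2n}|$. This set is the complement of a linear subspace of codimension $2$, so $\psi$ is rational.

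Moreover $\Theta=O(y^{-q-2})$, and $\Phi'=O(y^{-q-1})$ by (5). So $\Psi$ has no pole along $y=\infty$. Being a pull-back, it has no vertical pole either. Hence $p_2^*\alpha=\bar\partial[\Psi]$. Thus $\alpha=\bar\partial[\psi]$ near one line, and therefore on $|D|$. ∎

## 6. The monodromy

**Proof of the Corollary.** Continuation around a loop $\gamma$ preserves the transform. By (d), it changes $\alpha$ by some $\bar\partial[\psi_\gamma]$. The rational form $\psi_\gamma$ is unique, because $\mathbb P^N$ has no nonzero holomorphic form of positive degree. The current $\bar\partial[\psi_\gamma]$ is globally defined, so continuation leaves it unchanged. Hence $\gamma\mapsto\psi_\gamma$ is a homomorphism.

The germ at $z$ does not change along a path in $\tilde D_z\setminus H$. If $\tilde D_z$ is connected, then $\tilde D_z\setminus H$ is connected or empty. So the continuation is single-valued exactly when all $\psi_\gamma$ vanish, and (c) applies.

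*Case 1.* The group $\pi_1(\tilde D\setminus H)$ is generated by meridians of $H$, and meridians of the same irreducible component are conjugate. Each is therefore conjugate to a loop in $D\setminus H$. For such a loop, $\psi_\gamma=0$.

*Case 2.* Let $Y=\operatorname{supp}\alpha$ and let $Z$ be the polar set of $\psi_\gamma$. Going $k$ times around $\gamma$ gives $\alpha+k\,\bar\partial[\psi_\gamma]$. For large $k$, its support in $|D|$ is $Y\cup(Z\cap|D|)$. Continuation preserves the intersection number of the support with a line, and every component contributes positively to that number. Hence $Z\cap|D|\subset Y$. By hypothesis $Z$ is empty, so $\psi_\gamma=0$. ∎

In Example 1 all the sets $\tilde D_z$ are connected, and $\psi_\gamma=2\pi i\,dy\wedge dx/y^3$ for a loop around $b=0$. So the monodromy can be nonzero. The connectedness of the $\tilde D_z$ cannot be dropped either, even for a reduced current.

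**Example 2.** Let $N=2$ and $A=\{2<|s|<4\}\setminus\mathbb R_{<0}$. Put
$$D=\{|a|<1,\ |b-a-3|<1\},\qquad \tilde D=\{|a|<1,\ b-a\in A\}.$$
The current $\log x\,\bar\partial[1/y]\wedge dy\wedge dx$ on $|D|$ has transform $\pm2\pi i\log b\,db$. This extends holomorphically to the simply connected domain $\tilde D$. But $|\tilde D|$ meets $\{y=0\}$ in the annulus $1<|x|<5$, to which $\log x$ does not extend.

Finally, we have assumed that $D$ is connected, as in [4]. Part (a) is local and does not need this, but even (d) fails without it. To see this, take thin neighbourhoods of two lines in $\mathbb P^2$. Put $\alpha=0$ on one and $\alpha=\bar\partial[\psi]$ on the other, where $\psi\neq0$ is a rational $2$-form that is regular at the crossing point.
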